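\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{ateo}{Theorem}
\renewcommand{\theateo}{\Alph{ateo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deft}{Definition}
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Cov{Cov}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Do}{\mathring{\mathcal{D}}_{d+1}}
\newcommand{\Mf}{M_{\mathbf f}}
\newcommand{\Mo}{\mathring{M}_{\mathbf f}}

\title{A short proof of the regularity of matings\\ of Kleinian groups and polynomials}
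\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ratis Laude proved that the Bullett--Harvey surgery mates polynomials of any degree with Kleinian representations of Hecke groups, and that the resulting correspondence varies analytically over the interior of the connectedness locus and continuously at quasiconformally rigid parameters. We give a short proof of these results. We write the mating explicitly in terms of $d$ values of one quasiconformal map, taken at points outside the filled Julia set. Analyticity then follows from the Ahlfors--Bers theorem, and continuity from compactness. We also compute the monodromy of the mating over the space of representations.
\end{abstract}

\section{Introduction}

A holomorphic correspondence can behave like a polynomial on one part of the sphere and like a Kleinian group on the rest. The first such \textit{matings} were found by Bullett and Penrose \cite{BP}; see \cite{LM} for a survey. Bullett and Harvey \cite{BH} used quasiconformal surgery to mate quadratic polynomials with representations of $C_2\ast C_3$. Ratis Laude \cite{RL} extended their surgery to every degree and determined how the result depends on its two inputs. The existence statement has since been extended to pairs of polynomials \cite{BLR}, and parameter spaces of related matings are studied in \cite{LMM}, but we know of no other proof of the regularity theorems of \cite{RL}. In this article we give a short one. The three theorems and two corollaries of this introduction are all due to Ratis Laude.

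Fix $d\geq 2$. Let $H_{d+1}\cong C_2\ast C_{d+1}$ be the Hecke group, and let $\Do$ be the space of conjugacy classes of its faithful discrete representations with connected regular set. Let $\mathcal C_d$ be the space of conformal conjugacy classes of correspondences $J\circ\Cov_0^q$, where $J$ is a M\"obius involution and $q$ is a polynomial of degree $d+1$. Full definitions are in Sections 2 and 3.

\begin{ateo}\label{A}
For every polynomial $f$ of degree $d$ with connected filled Julia set and every $r\in\Do$, some correspondence $J\circ\Cov_0^q$ as above is a mating between $f$ and $r(H_{d+1})$.
\end{ateo}

Now let $\mathbf f=(f_\lambda)_{\lambda\in\Lambda}$ be an analytic family of polynomials of degree $d$ over a complex manifold, with connectedness locus $\Mf$. The surgery defines the \textit{mating map} from $\Mf\times\Do$ to $\mathcal C_d$. It involves a choice of how to align the polynomial with the group, so the mating map has up to $d-1$ local branches (Definition \ref{def.map}). The proofs in \cite{RL} work with one local branch, and the statements below apply to every branch. When $d=2$, or when $d=3$ and the family is monic, the branches are globally single-valued. For $d\geq4$ they need not be (Proposition \ref{prop.monodromy}), so the reference to branches cannot be dropped.

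\begin{ateo}\label{B}
The mating map is analytic on $\Mo\times\Do$.
\end{ateo}

\begin{cor}\label{cor.r}
For each fixed $f$ with connected filled Julia set, the mating depends analytically on $r\in\Do$.
\end{cor}

A polynomial is \textit{quasiconformally rigid} if its quasiconformal conjugacy class among polynomials coincides with its conformal conjugacy class. Let $\mathcal T$ be the set of $\lambda\in\Mf\setminus\Mo$ for which $f_\lambda$ has this property.

\begin{ateo}\label{C}
The mating map, considered on all of $\Mf\times\Do$, is continuous at every point of $(\Mo\cup\mathcal T)\times\Do$.
\end{ateo}

\begin{cor}\label{cor.families}
For the families $\{z^d+c\}_{c\in\C}$ and $\{z^3+az^2+z\}_{a\in\C}$, the mating map is continuous at every point of $\Mf\times\Do$.
\end{cor}

The proof of Theorem \ref{B} in \cite{RL} first establishes continuity, through a uniform area estimate near the Julia set. It then constructs an inverse to the mating map. This requires stability of the group structure under perturbation of the correspondence, the deformation theory of McMullen and Sullivan \cite{MS}, analyticity of straightening, and a desingularization. We use none of these steps. Instead we arrange the surgery so that its output is
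\[ J(z)=\frac1z,\qquad q(z)=(z-1)\prod_{\omega^d=1}\bigl(z-\Phi(t\omega)\bigr), \]
where $t>1$ is a constant and $\Phi$ is the integrating map written in the B\"ottcher coordinate. The Beltrami coefficient of $\Phi$ depends only on the group. The formula involves no point of the filled Julia set, so we may move that set by a holomorphic motion which ignores the dynamics on it. Theorem \ref{B} then takes one paragraph.

Several ingredients come from earlier work. Gluing two copies of a polynomial-like map is the idea of \cite{BH}. The use of equipotentials, and of a non-dynamical extension of their motion, is in \cite{RL}. Assembling the covering map $q$ from pieces follows \cite[Proposition 6.9]{BLLM}. The proofs of Theorem \ref{C} and Corollary \ref{cor.families} are, as in \cite{RL}, versions of an argument of Douady and Hubbard \cite{DH}; our formula lets us identify the limit without straightening. The $d-1$ alignments, and the pullback argument that compares them, are familiar from polynomial-like maps \cite{DH,AL}.

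Section 2 collects definitions and classical results. Section 3 carries out the surgery and proves Theorem \ref{A}. Section 4 proves Theorems \ref{B} and \ref{C}, and ends by describing how the branches fit together.

\section{Preliminaries}

\subsection{Families of polynomials}

We write $K_f$ for the filled Julia set of $f$. A family $\mathbf f$ is \textit{analytic} if the coefficients of $f_\lambda$ are holomorphic in $\lambda$, and $\Mf$ is the set of $\lambda$ for which $K_{f_\lambda}$ is connected. Every polynomial of degree $d$ is conjugate to a monic centered one $f$. Its monic centered forms are then the polynomials
\[ f^\zeta(z):=\zeta f(z/\zeta),\qquad \zeta^{d-1}=1. \]
In an analytic family such a form can locally be chosen holomorphically, by taking a root of the leading coefficient.

Let $\mathcal M_d$ be the set of monic centered polynomials of degree $d$ with connected filled Julia set. For $f\in\mathcal M_d$, the inverse B\"ottcher coordinate is the unique conformal isomorphism
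\[ \psi_f:\Ch\setminus\overline\D\to\Ch\setminus K_f,\qquad \psi_f(z)=z+\sum_{n\geq1}b_n(f)z^{-n}, \]
with $f(\psi_f(z))=\psi_f(z^d)$. This equation determines each $b_n(f)$ recursively as a polynomial in the coefficients of $f$, and $|b_n(f)|\leq1$ by the area theorem. Hence $\psi_f$ depends continuously on $f\in\mathcal M_d$, locally uniformly in $z$. For the same reason it depends holomorphically on the parameter in any analytic family contained in $\mathcal M_d$.

\subsection{Representations of Hecke groups}

The representations $r$ under consideration send the generators of $H_{d+1}$ to an involution $\sigma_r$ and a rotation $\rho_r$ of angle $2\pi/(d+1)$. There is a unique M\"obius involution $\chi_r$ that swaps the two fixed points of each. The group $\Gamma(r):=\langle\rho_r,\sigma_r,\chi_r\rangle$ has the same regular set $\Omega(r)$ as $r(H_{d+1})$, and we put $\Sigma(r):=\Omega(r)/\Gamma(r)$. Like \cite{RL}, we take as known that $\Do$ is a single quasiconformal conjugacy class and is isomorphic to a punctured disk.

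We need the standard uniformization of this disk. For $\tau$ in the upper half-plane $\HH$, let
\[ \Sigma_\tau:=\C/\{z\mapsto\pm z+k+l\tau \mid k,l\in\Z\}. \]
This is a sphere with four marked points $Q=[0]$, $S=[1/2]$, $R=[(1+\tau)/2]$ and $P=[\tau/2]$. The family $(\Sigma_\tau)_{\tau\in\HH}$ is the Teichm\"uller space of such spheres.

\begin{prop}[classical]\label{prop.groups}
There is a holomorphic covering $\HH\to\Do$, $\tau\mapsto r_\tau$, with $\Sigma(r_\tau)\cong\Sigma_\tau$, the cone points corresponding to the marked points. Its deck group is generated by $\tau\mapsto\tau+2$.
\end{prop}

\begin{proof}
As base point take $\rho(z)=e^{2\pi i/(d+1)}z$, $\chi(z)=1/z$, and the involution $\sigma$ fixing $e^{\pm i\delta}$, with $\delta>0$ small. Let $C$ be the circle through $e^{\pm i\delta}$ orthogonal to the unit circle. The common exterior of the circles $\rho^k(C)$, modulo $\langle\rho,\chi\rangle$, is a disk with two cone points $P,R$. By the combination theorem \cite[VII.C]{Mbook}, $\Gamma=\langle\rho,\chi\rangle\ast_{\langle\chi\rangle}\langle\sigma,\chi\rangle$, and $\Sigma$ is this disk with its boundary folded by $\sigma$ onto an arc $m$. The ends of $m$ are cone points $Q,S$. Mark $\Sigma$ so that $m$ corresponds to $[0,1/2]\subset\Sigma_\tau$.

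The double cover $\Omega/\langle\rho,\sigma\rangle$ of $\Sigma$ is also a sphere with four cone points, so it has the same Teichm\"uller space. Thus $\Do$ is also the quasiconformal deformation space of $\Gamma$. By the theorem of Bers, Kra and Maskit \cite{Bers,Kra,Maskit}, the Teichm\"uller space of $\Omega/\Gamma$ is the holomorphic universal cover of this deformation space, and the deck transformations are the mapping classes having a lift to $\Omega$ that commutes with $\Gamma$.

Such classes fix each cone point, so they lie in the level two congruence subgroup of $\PSL(2,\Z)$. The Dehn twist $\tau\mapsto\tau+2$ about a curve surrounding $m$ is one of them: it fixes the first factor of $\Gamma$ and conjugates the second, which is abelian, by $\chi$. The deck group is infinite cyclic, and this twist is not a proper power in the congruence subgroup, so it is a generator.
\end{proof}

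\subsection{Correspondences}

A \textit{holomorphic correspondence} is an algebraic curve in $\Ch\times\Ch$, regarded as the graph of a multivalued map. For a polynomial $q$ of degree $d+1$, the correspondence $\Cov^q$ is given by $q(z)=q(w)$, and the \textit{deleted covering correspondence} $\Cov_0^q$ by $(q(z)-q(w))/(z-w)=0$. If $z_0,\dots,z_d$ is a fiber of $q$, listed with multiplicity, then $F=J\circ\Cov_0^q$ acts by
\[ F(z_i)=\{J(z_k)\mid k\neq i\}. \]
Since $d\geq2$, any two of the $z_i$ have a common image. Also $J(z_0)\in F(z_1)$. Therefore \textit{the grand orbits of $F$ are the classes of the equivalence relation generated by $J$ and $\Cov^q$}, and one step of $J$ or $\Cov^q$ takes at most three steps of $F^{\pm1}$.

In our matings $J(z)=1/z$ and $q$ is monic. We prove analyticity and continuity for the coefficients of $q$, which gives the same properties for the class $[F]\in\mathcal C_d$.

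\subsection{Quasiconformal maps}

Beltrami coefficients always have $L^\infty$ norm less than $1$, and $\mu_h$ denotes the coefficient of a map $h$. We use four classical facts.

\begin{itemize}
\item[(Q1)] \cite{AB} Every Beltrami coefficient on the sphere is $\mu_h$ for a quasiconformal homeomorphism $h$, unique up to postcomposition with a M\"obius map. If the coefficient depends holomorphically on a parameter and $h$ is normalized at three fixed points, then so does each value $h(z)$.

\item[(Q2)] \cite{Slod,BR} A holomorphic motion over $\D$ of a subset of $\Ch$ extends to a holomorphic motion $(H_\lambda)$ of $\Ch$. Each $H_\lambda$ is a quasiconformal homeomorphism, and $\lambda\mapsto\mu_{H_\lambda}\in L^\infty$ is holomorphic.

\item[(Q3)] \cite[II.5, IV.5]{LV} Let $W_n:U_n\to\Ch$ be uniformly quasiconformal embeddings, and let $U$ be a domain each of whose compact subsets lies in $U_n$ for large $n$. Suppose $W_n$ takes the values $1,-1,\infty$ at points that converge to three distinct points of $U$. Then a subsequence converges locally uniformly to a quasiconformal embedding of $U$. Moreover, if uniformly quasiconformal embeddings converge locally uniformly to an embedding $h$, and their coefficients converge almost everywhere, then the limit of the coefficients is $\mu_h$.

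\item[(Q4)] \cite[Chapter I, Lemma 2]{DH} Let $K$ be a compact subset of an open set $U\subset\C$. An embedding $h:U\to\C$ that is quasiconformal off $K$ and is the identity on $K$ is quasiconformal, with $\mu_h=0$ almost everywhere on $K$.
\end{itemize}

\section{The Bullett--Harvey Surgery}

We use the notion of mating from \cite{BH,RL}. A \textit{hybrid} conjugacy is a quasiconformal conjugacy whose Beltrami coefficient vanishes almost everywhere on the filled Julia set.

\begin{deft}\label{def.mating}
A holomorphic correspondence $F$ is a \textit{mating} between $f$ and $r(H_{d+1})$ if there are disjoint compact sets $\Lambda^-,\Lambda^+$, whose union has completely invariant complement $\Omega$, such that:
\begin{itemize}
\item[(i)] near $\Lambda^-$ a $d:1$ branch of $F$ is hybrid conjugate to $f$ near $K_f$, and near $\Lambda^+$ the correspondence $F$ is hybrid conjugate to $f^{-1}$ near $K_f$;
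\item[(ii)] $F$ acts discretely on $\Omega$, and its space of grand orbits $\Omega/F$ is biholomorphic to $\Sigma(r)$.
\end{itemize}
\end{deft}

Fix $t>1$ and put
\[ s:=t^d,\qquad \iota(z):=s^2/z, \]
\[ A:=\{t\leq|z|\leq s\},\qquad \A:=\{1<|z|<s^2\},\qquad T:=\{|z|\geq s\}\cup\{\infty\}. \]
A \textit{model} is a quasiregular map $g:\Ch\to\Ch$ of degree $d+1$ such that
\begin{equation}\label{eq.model}
g(z)=z^d\ \text{ for }|z|\leq t,\qquad g=\iota\ \text{ on }T,\qquad g^{-1}(\infty)\text{ is a single point }z_\infty.
\end{equation}
Counting preimages gives $g^{-1}(T)=A$ and $g^{-1}(\Ch\setminus\overline\D)=\A$. One model will serve for all polynomials and all groups.

\begin{lema}\label{lema.model}
There is a model whose only critical point in $A$, other than $z_\infty$, is simple and has image $-2s$.
\end{lema}

\begin{proof}
The rational map $p(z)=cz^d/(z-1)^{d+1}$ has zeros of orders $d$ and $1$ at $0$ and $\infty$, a single pole, and one further critical point, which is simple and lies at $-d$. Choose $c$ so that $p(-d)=-2s$. The preimage of $\{|w|<2s\}$ consists of two disks, on which $p$ is conformally equivalent to $z^d$ and to $z$. So there is a conformal embedding $h$ of a neighborhood of $\{|z|\leq t\}\cup T$ with $p\circ h=z^d$ on the first set and $p\circ h=\iota$ on the second. Interpolate across the annulus $A$ to get a quasiconformal homeomorphism $h$ of the sphere \cite[\S2.3]{BF}, and put $g:=p\circ h$.
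\end{proof}

Fix a model $g$. The group will enter through a Beltrami coefficient $\beta$ on $T$. Identifying $z$ with $\iota(z)$ on $\partial T$ turns $T$ into a sphere, with coordinate $z+s^2/z$. Let $Y_\beta$ be this sphere with the complex structure given by $\beta$. Define $\nu$ on $\A$ by
\[ \nu=g^*\beta\ \text{ on }A,\qquad \nu=(z^d)^*\nu\ \text{ on }\{1<|z|<t\},\qquad \nu=\iota^*\nu. \]
On $A$ we have $\nu=(\mu_g+b)/(1+\overline{\mu_g}\,b)$ with $b=(\beta\circ g)\,\overline{\partial g}/\partial g$. The extension from $A$ to $\A$ is a complex linear isometry of $L^\infty$ spaces. So $\nu$ is a Beltrami coefficient, and it depends holomorphically on $\beta$.

Now take $f\in\mathcal M_d$, write $K=K_f$ and $\psi=\psi_f$, and put
\[ U:=K\cup\psi(\A),\qquad D:=K\cup\psi(\{1<|z|\leq s\}). \]
Glue two copies $U^-,U^+$ of $U$ by the conformal identification $\psi(z)^-=\psi(\iota z)^+$, $z\in\A$. The resulting Riemann surface $X_f$ is the union of the closed disks $D^-$ and $D^+$ along their boundaries, so it is a sphere. Exchanging the copies is a conformal involution $j$ with fixed points $\psi(\pm s)^-$. Define $G:X_f\to\Ch$ by
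\[ G(\psi(z)^-):=\psi(g(z))\quad(z\in\A),\qquad G(x^-):=f(x),\quad G(x^+):=x\quad(x\in K). \]
By \eqref{eq.model}, the last two formulas remain valid on $f^{-1}(D)^-$ and on $D^+$ respectively. Hence $G$ is quasiregular of degree $d+1$, and $G^{-1}(\infty)=\{\psi(z_\infty)^-\}$.

On each copy of $U$, let $\mu$ be $\psi_*\nu$ off $K$ and $0$ on $K$. This is a $j$-invariant Beltrami coefficient on $X_f$. It equals $G^*\mu'$, where $\mu'$ is $\psi_*\beta$ on $\psi(T)$ and agrees with $\mu$ on $D$. Let $W:X_f\to\Ch$ integrate $\mu$, put $\Phi(z):=W(\psi(z)^-)$ for $z\in\A$, and normalize by
\begin{equation}\label{eq.norm}
\Phi(s)=1,\qquad\Phi(-s)=-1,\qquad\Phi(z_\infty)=\infty.
\end{equation}
Then $W\circ j\circ W^{-1}$ is a M\"obius involution fixing $\pm1$, so it is $J(z)=1/z$. If $W'$ integrates $\mu'$ and fixes $\infty$, then $q:=W'\circ G\circ W^{-1}$ is a polynomial of degree $d+1$. Normalize $W'$ so that $q$ is monic and $q(1)=0$. The fiber $g^{-1}(s)$ consists of $s$ and the $d$ points $t\omega$ with $\omega^d=1$, so
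\begin{equation}\label{eq.q}
q(z)=(z-1)\prod_{\omega^d=1}\bigl(z-\Phi(t\omega)\bigr).
\end{equation}
We put $F:=J\circ\Cov_0^q$, and write $W_{f,\beta}$, $\Phi_{f,\beta}$, $q_{f,\beta}$, $F_{f,\beta}$ when the data vary. We also regard $W$ as a map on $U$, by restricting it to $U^-$.

\begin{lema}\label{lema.unique}
$W$ is the only quasiconformal embedding $V:U\to\Ch$ such that:
\begin{itemize}
\item[(a)] $\mu_V=0$ almost everywhere on $K$;
\item[(b)] $V\circ\psi$ has Beltrami coefficient $\nu$, is normalized as in \eqref{eq.norm}, and conjugates $\iota$ to $J$.
\end{itemize}
\end{lema}

\begin{proof}
The maps $V$ on $U^-$ and $1/V$ on $U^+$ define a locally injective quasiregular map of $X_f$ with coefficient $\mu$. Its composition with $W^{-1}$ is a rational map with no critical point that fixes $1,-1,\infty$, hence the identity.
\end{proof}

\begin{prop}\label{prop.surgery}
$F_{f,\beta}$ satisfies Definition \ref{def.mating} with $Y_\beta$ in place of $\Sigma(r)$.
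\end{prop}

\begin{proof}
Put $\Lambda^\pm:=W(K^\pm)$, so that $\Omega=\Phi(\A)$. The set $K^-\cup K^+=G^{-1}(K)$ is $j$-invariant, so $\Omega$ is completely invariant. For $x$ in the interior of $D$, the fiber $G^{-1}(x)$ consists of the regular point $x^+$ and the set $f^{-1}(x)^-$. Therefore
\[ F^{-1}(W(x^-))=W\bigl(f^{-1}(x)^-\bigr),\qquad F(W(x^+))=W\bigl(f^{-1}(x)^+\bigr). \]
Since $\mu=0$ on $K^\pm$, this is (i).

By Section 2.3, $\Phi^{-1}$ carries the grand orbit relation on $\Omega$ to the equivalence relation $\sim$ on $\A$ generated by $\iota$ and the fibers of $g$. Define $\Pi:\A\to Y_\beta$ by
\[ \Pi(z)=[g(z)]\ \text{ on }A,\qquad \Pi(z)=\Pi(z^d)\ \text{ for }1<|z|\leq t,\qquad \Pi\circ\iota=\Pi. \]
These rules agree on $\partial A$, because $[g(z)]=[\iota z]=[z]$ when $|z|=s$. The map $\Pi$ is quasiregular and onto, and it pulls the complex structure of $Y_\beta$ back to $\nu$. It is constant on each fiber of $g$: a fiber over $T$ lies in $A$, and the fiber over $y$ with $1<|y|<s$ consists of $\iota y$ and the $d$-th roots of $y$. So $\Pi$ is constant on equivalence classes.

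Conversely, $z\sim\iota(z^d)\sim z^d$ for $1<|z|\leq t$, so every point is equivalent to a point of $A$, in a locally bounded number of steps. Suppose $z,z'\in A$ and $\Pi(z)=\Pi(z')$. Either $g(z)=g(z')$, or $g(z)=y$ and $g(z')=\iota y$ with $|y|=s$. In the second case $z\sim\iota y\sim y\sim z'$.

Thus the grand orbits in $\Omega$ are exactly the fibers of the holomorphic surjection $\Pi\circ\Phi^{-1}:\Omega\to Y_\beta$. They are discrete and closed in $\Omega$, and $\Omega/F\cong Y_\beta$. Moreover, equivalent points in a compact subset of $\Omega$ are joined by a bounded number of steps of $F^{\pm1}$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $f\in\mathcal M_d$. Take $g$ from Lemma \ref{lema.model}, and mark $Y_0$ at $Q=[s]$, $S=[-s]$, $R=[-2s]$, $P=[\infty]$. In the coordinate $z+s^2/z$ these points lie on the extended real line, in this cyclic order. So the marked sphere $Y_0$ is the double of a rectangle, that is, $Y_0=\Sigma_{\tau_0}$ for a purely imaginary $\tau_0\in\HH$. The side from $Q$ to $S$ is the image of $\partial T$.

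The real linear map $x+y\tau_0\mapsto x+y\tau$ induces a quasiconformal map $Y_0\to\Sigma_\tau$. Let $\beta_\tau$ be its Beltrami coefficient, viewed on $T$. In the flat coordinate it is the constant $(\tau_0-\tau)/(\tau-\overline{\tau_0})$, so it depends holomorphically on $\tau$. By construction $Y_{\beta_\tau}\cong\Sigma_\tau\cong\Sigma(r_\tau)$. Choose $\tau$ with $r_\tau=r$ and apply Proposition \ref{prop.surgery}.
\end{proof}

From now on we abbreviate the subscript $\beta_\tau$ to $\tau$.

\begin{deft}\label{def.map}
The \textit{mating map} assigns to $(\lambda,r)\in\Mf\times\Do$ the classes $[F_{f,\tau}]$, where $f$ is a monic centered form of $f_\lambda$ and $r_\tau=r$. A \textit{branch} is obtained by choosing $f$ and $\tau$ locally as holomorphic functions of $\lambda$ and $r$.
\end{deft}

\textbf{Remark}: Propositions \ref{prop.surgery}, \ref{prop.analytic} and \ref{prop.continuous} hold for every model and every $\beta$. They therefore also apply to the surgery of \cite{RL}, whichever auxiliary choices are made in it. That surgery builds an annulus from $\Omega(r)$ and identifies it quasiconformally with $A$. Dividing this annulus by the powers of $\rho_r$ is a branched covering of degree $d+1$ onto $\Sigma(r)$ cut open along $m$. A quasiconformal identification of that disk with $T$, chosen to satisfy \eqref{eq.model}, makes the covering a model. The Beltrami coefficients used there to vary $r$ descend to a holomorphic family of coefficients $\beta$.

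\section{Regularity of the mating process}

By \eqref{eq.q}, it is enough to study the values of $\Phi_{f,\beta}$ at fixed points of $\A$. The values $\Phi(t\omega)$ are finite, since $t\omega\neq z_\infty$.

\subsection{Proof of Theorem \ref{B}}

\begin{prop}\label{prop.analytic}
If $f_\lambda\in\mathcal M_d$ and $\beta_\lambda$ depend holomorphically on a point $\lambda$ of a complex manifold, then so does $q_{f_\lambda,\beta_\lambda}$.
\end{prop}

\begin{proof}
By Hartogs' theorem we may assume that $\lambda$ ranges over $\D$. Index all objects by $\lambda$. The maps $\psi_\lambda\circ\psi_0^{-1}$ form a holomorphic motion of $\Ch\setminus K_0$. Extend it by (Q2) to a motion $H_\lambda$ of the sphere. Since $H_\lambda\circ\psi_0=\psi_\lambda$ and $H_\lambda(K_0)=K_\lambda$, applying $H_\lambda$ in both copies of $U_0$ gives a quasiconformal homeomorphism $X_0\to X_\lambda$. The map $W_\lambda\circ H_\lambda:X_0\to\Ch$ sends three points independent of $\lambda$ to $1,-1,\infty$. On each copy of $U_0$ its Beltrami coefficient is
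\[ (\psi_0)_*\nu_\lambda\ \text{ off }K_0,\qquad \mu_{H_\lambda}\ \text{ on }K_0, \]
which is holomorphic in $\lambda$. By (Q1), $\Phi_\lambda(z)=(W_\lambda\circ H_\lambda)(\psi_0(z)^-)$ is holomorphic in $\lambda$ for each $z\in\A$. Now apply \eqref{eq.q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{cor.r}]
Along a branch over $\Mo\times\Do$, both $f\in\mathcal M_d$ and $\beta_\tau$ are holomorphic functions of $(\lambda,r)$, so Proposition \ref{prop.analytic} applies. For the corollary, keep $f$ constant.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $f\in\mathcal M_d$, and let $\kappa$ be an $f$-invariant Beltrami coefficient that vanishes off $K_f$. For $u\in\C$ with $|u|\,\|\kappa\|_\infty<1$, let $h_u$ integrate $u\kappa$, normalized by $h_u(z)=z+O(1/z)$ at infinity. Then
\[ f_u:=h_u\circ f\circ h_u^{-1} \]
is an analytic family in $\mathcal M_d$ with $f_0=f$, and $\psi_{f_u}=h_u\circ\psi_f$ by uniqueness of the B\"ottcher coordinate.

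\begin{deft}
We call $f$ \textit{internally rigid} if the family $(f_u)$ is constant for every such $\kappa$.
\end{deft}

For such an $f$ we have $h_1\circ\psi_f=\psi_f$, so $h_1$ is the identity off $K_f$.

\begin{prop}\label{prop.continuous}
Suppose that $f_n\to f$ in $\mathcal M_d$, that $f$ is internally rigid, and that the coefficients $\beta_n$ converge in $L^\infty$ to a Beltrami coefficient $\beta$. Then $q_{f_n,\beta_n}\to q_{f,\beta}$.
\end{prop}

\begin{proof}
Index the objects attached to $(f_n,\beta_n)$ by $n$. We have $\psi_n\to\psi$ locally uniformly and $\nu_n\to\nu$ in $L^\infty$. So (Q3) applies to the embeddings $W_n:U_n\to\Ch$. Let $V:U\to\Ch$ be the limit of any convergent subsequence. Along it $\Phi_n\to V\circ\psi$, so $V$ satisfies condition (b) of Lemma \ref{lema.unique}.

The maps $W_n\circ f_n\circ W_n^{-1}$ are holomorphic on the interior of $W_n(f_n^{-1}(D_n))$, so their limit $V\circ f\circ V^{-1}$ is holomorphic near $V(K)$. Hence the coefficient $\kappa$ equal to $\mu_V$ on $K$ and to $0$ elsewhere is $f$-invariant. Its integrating map $h_1$ is the identity off $K$. Therefore $V\circ h_1^{-1}$ satisfies both (a) and (b), and it equals $W$. This gives $V\circ\psi=\Phi$.

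Since the subsequence was arbitrary, $\Phi_n\to\Phi$. Now apply \eqref{eq.q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Over $\Mo$, continuity follows from Theorem \ref{B}. If $f\in\mathcal M_d$ is quasiconformally rigid, each $f_u$ is one of the finitely many polynomials $f^\zeta$, so the continuous family $(f_u)$ is constant. Thus $f$ is internally rigid, and Proposition \ref{prop.continuous} gives continuity at the points of $\mathcal T\times\Do$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.families}]
It suffices to show that boundary parameters are internally rigid. If $f=z^d+c$, then $f_u$ is monic, centered and unicritical, so $f_u=z^d+h_u(c)$. The centered form of $z^3+az^2+z$ is $z+(z-a/3)^2(z+2a/3)$, and every monic centered cubic with a multiple fixed point has this form. The multiplicity of a fixed point is a topological invariant, so in this case $f_u$ is the member with parameter $3h_u(a/3)$.

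In both cases the parameter of $f_u$ is a holomorphic function of $u$ with values in $\Mf\subset\C$. If its value at $0$ lies on $\partial\Mf$, it is constant by the open mapping theorem.
\end{proof}

\subsection{The branches of the mating map}

It remains to see what happens to a branch when $r$ goes around the puncture of $\Do$.

\begin{prop}\label{prop.monodromy}
For a fixed choice of sign, $\zeta:=\exp(\pm4\pi i/(d-1))$ satisfies
\[ F_{f,\tau+2}=F_{f^\zeta,\tau}\qquad\text{for all }f\in\mathcal M_d,\ \tau\in\HH. \]
If $d\geq4$, $\tau$ is fixed, and $f=z^d+c$ with $c\neq0$ small, then $F_{f,\tau+2}$ is not conformally conjugate to $F_{f,\tau}$.
\end{prop}

In particular the mating map takes at most $d-1$ values at each point. For $d\leq3$ we have $\zeta=1$, so $F_{f,\tau}$ depends only on $f$ and $r_\tau$. A quadratic polynomial has only one monic centered form, and a monic family is centered by a translation. This gives the single-valued cases stated in the introduction.

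\begin{proof}
Write the points of $T$ as $x+y\tau_0$, with $x\in\R/\Z$ and $0\leq y\leq1/2$. The circle $y=0$ is $\partial T$, and the circle $y=1/2$ is folded onto an arc joining the two critical values of $g|_A$. The isotopy
\[ \theta_v(x,y):=(x+v(2y-1),\,y),\qquad 0\leq v\leq1, \]
fixes this arc, and $\theta_1^*\beta_\tau=\beta_{\tau+2}$. It turns $\partial T$ through a total angle $2\pi\varepsilon$, where $\varepsilon=\pm1$. Lift it by $g$ to an isotopy of $A$ from the identity to a quasiconformal map $\Theta$. By \eqref{eq.model}, the lift turns the outer circle through $-2\pi\varepsilon$ and the inner circle through $2\pi\varepsilon/d$. So $\Theta$ is the identity on $|z|=s$ and permutes the points $t\omega$. It also fixes $z_\infty$, and $\Theta^*\nu_\tau=\nu_{\tau+2}$.

Let $\tilde\Theta$ be the lift of $\Theta$ to the coordinate $w=\log z$ given by the isotopy. The angles above show that $\tilde k:=\tilde\Theta-4\pi i\varepsilon/(d-1)$ satisfies $\tilde k(dw)=d\,\tilde k(w)$ on $\operatorname{Re}w=\log t$. Use this equation to extend $\tilde k$ quasiconformally to $0<\operatorname{Re}w\leq\log s$. The extension commutes with $w\mapsto w+2\pi i$. It moves points a bounded hyperbolic distance in the right half-plane, because $w\mapsto dw$ is an isometry. It therefore descends to a homeomorphism $k$ of $\{1<|z|\leq s\}$ commuting with $z^d$. With $\zeta:=\exp(4\pi i\varepsilon/(d-1))$, the map $\zeta k$ extends $\Theta$ and commutes with $z^d$, so it pulls $\nu_\tau$ back to $\nu_{\tau+2}$.

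The map $\psi_f\circ k\circ\psi_f^{-1}$ moves points a bounded hyperbolic distance in $\C\setminus K_f$, so it extends continuously by the identity on $K_f$. By (Q4) the extension is quasiconformal, with zero coefficient on $K_f$. Multiplying it by $\zeta$ gives a map $Z$ from the disk $D$ of $f$ to that of $f^\zeta$, with
\[ Z\circ\psi_f=\psi_{f^\zeta}\circ(\zeta k), \]
because $\psi_{f^\zeta}(z)=\zeta\psi_f(z/\zeta)$. As $\zeta k$ is the identity on $|z|=s$, two copies of $Z$ define a quasiconformal map $X_f\to X_{f^\zeta}$. It respects the coefficients $\mu$ and the three normalizing points. Hence $\Phi_{f,\tau+2}=\Phi_{f^\zeta,\tau}\circ\Theta$ on $A$, and the first claim follows from \eqref{eq.q}.

Now let $d\geq4$, and index by $c$ the objects attached to $(z^d+c,\tau)$. The critical points of $q_c$ have local degrees $d+1$, $d$ and $2$. The one of degree $d$ is $a_c=W_c(0)$, and the other point of its fiber is $b_c=1/W_c(c)$. Both lie in $\C\setminus\{0\}$. Both are holomorphic in $c$, by Proposition \ref{prop.analytic} and the constancy of the local degrees. So
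\[ I(c):=\frac1{a_cb_c}=\frac{W_c(c)}{W_c(0)} \]
is holomorphic near $0$. The maps $W_c$ are conformal on $\{|z|<1/2\}\subset K_c$. By (Q3) they converge there, along some sequence $c\to0$, to a conformal embedding $V$. Hence $I'(0)=V'(0)/V(0)\neq0$, and $I$ is injective near $0$.

A M\"obius conjugacy between two of the $F_c$ respects $\Cov^q=F^{-1}\circ F$, and hence local degrees. It also commutes with $J$, since $F(\Cov^q(z))\setminus F(z)=\{J(z)\}$ for generic $z$. So it fixes $\infty$, it is $z\mapsto\pm z$, and it preserves $I$. Finally $(z^d+c)^\zeta=z^d+\zeta c$ and $\zeta\neq1$, which proves the second claim.
\end{proof}

\end{document}
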